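# A Huber theorem in every dimension under the critical curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an end of a Riemannian $n$-manifold, $n\ge3$, with finite first Betti number, a Sobolev inequality and curvature in $L^{n/2}$ has a conformal compactification of class $C^0\cap W^{2,n/2}$ if and only if it has zero conformal capacity. No derivative of the curvature is involved. In dimension four, a Bach tensor in $L^p$, $p>1$, improves the regularity to $W^{4,q}$ for all $q<p$. Complete manifolds with a Sobolev inequality and curvature in $L^{n/2}$ are conformal to closed orbifolds minus finitely many points.

## 1. Introduction

### Previous results

Huber [Hu] proved that a complete surface of finite total curvature is conformal to a closed surface minus finitely many points. The higher-dimensional versions in [CQY, CL] assume that the manifold is already a conformal domain in a given manifold. The constructions of a metric across an end or a puncture in [BKN, SY, He, TV, St] use pointwise curvature bounds or an elliptic equation for the metric.

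The strongest result under integral hypotheses that we know is due to Laurain and Martino [LM]. They consider a smooth metric on $(B^4\setminus\{0\})/\Gamma$ with

- finite volume and a Sobolev inequality,
- an inequality $\|du\|_4\le\gamma_L\|\Delta u\|_2$,
- small $\|\mathrm{Rm}\|_2$, and Bach tensor in $L^p$ for some $p>1$.

They conclude that it is conformal to a $W^{2,2p}$ orbifold metric. They expect that $p=1$ cannot be reached, and they raise the questions of higher dimensions and of hypotheses on the Cotton tensor. The recent regularity theorems of Avalos, Cogo and Royo Abrego [ACR] start from a metric that is already $W^{2,q}$, with $q>n/2$, on a compact manifold.

At the critical exponent, Ricci flow smoothing gives bi-Hölder charts [LoM]. Martino and Rivière [MR] construct bi-Lipschitz charts under the stronger hypothesis that the curvature is small in the Lorentz space $L^{n/2,1}$.

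### New results

Throughout, $n\ge3$. Let $(E,g)$ be a smooth connected Riemannian $n$-manifold with compact nonempty boundary and exactly one end. We use three hypotheses.

- **(T)** Outside some compact set, every closed connected two-sided hypersurface separates $E$.
- **(S)** $\|f\|_{2n/(n-2)}\le C_S\|df\|_2$ for all $f\in C_c^\infty(E\setminus\partial E)$.
- **(R)** $\int_E|\mathrm{Rm}|^{n/2}<\infty$.

Condition (T) holds if $b_1(E)<\infty$, because a compact set then carries $H_1(E;\mathbb R)$. In particular it holds for punctured cones.

The end has *zero capacity* if there are $f_j\in C_c^\infty(E;[0,1])$, equal to $1$ on any given compact set for large $j$, with $\int|df_j|^n\to0$. This condition is conformally invariant.

A *compactification* $(\Gamma,\psi,h)$ consists of:

- a finite group $\Gamma\subset O(n)$ acting freely on $S^{n-1}$;
- a smooth diffeomorphism $\psi$ from $(B_r\setminus\{0\})/\Gamma$ onto a neighbourhood of the end, with $0$ corresponding to the end;
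- a continuous $\Gamma$-invariant metric $h$ on $B_r$ that is smooth and conformal to $\psi^*g$ away from $0$.

**Theorem A.** *Assume (T), (S) and (R). The following are equivalent.*

1. *The end has zero capacity.*
2. *The end has a compactification.*
3. *The end has a compactification with $h\in C^0\cap W^{2,n/2}$ and $h(0)=\delta$, such that $\psi^*g=h$ if $E$ is incomplete, and $\psi^*g=|x|^{-4}h$ if $E$ is complete.*

*If $E$ is complete, these conditions always hold.*

**Theorem B.** *Let $n\ge4$ and let $h$ be as in Theorem A(3). (Thus $h=\psi^*g$ if $g$ has finite volume.) In each case below, the end has a compactification whose metric has the stated regularity.*

- (a) *If $n=4$ and $\mathrm{Bach}_h\in L^p$ with $p>1$: class $W^{4,q}$ for all $q<p$, and class $C^\infty$ if $\mathrm{Bach}_h=0$.*
- (b) *If $\mathrm{Weyl}_h\in L^p$ with $p>n/2$: class $W^{2,q}$ for all $q<p$.*
- (c) *If $\mathrm{Cotton}_h\in L^p$ with $n/3<p<n$: class $W^{2,q}$ for all $q<np/(n-p)$.*

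**Theorem C.** *A complete connected manifold without boundary that satisfies (S) and (R) has finite topological type. It is conformal to the complement of finitely many points in a closed orbifold with a $C^0\cap W^{2,n/2}$ metric.*

These theorems rest on a local result. For a tensor $k$ on a flat domain, define the scale-invariant norm
$$\|k\|_X=\|k\|_\infty+\|\partial k\|_n+\|\partial^2k\|_{n/2}.$$
A *$\sigma$-chart of radius $r$ at $x$* is a smooth embedding $\phi:B_r\to M$ with $\phi(0)=x$ and $\|\phi^*g-\delta\|_X\le\sigma$.

**Theorem D.** *For each $\kappa>0$ there are $\varepsilon_0,c,C>0$, depending only on $n$ and $\kappa$, with the following property. Let $B(x,R)\Subset M$, and suppose $\operatorname{vol}B(y,s)\ge\kappa s^n$ whenever $d(x,y)+s\le R$. If $\varepsilon=\|\mathrm{Rm}\|_{L^{n/2}(B(x,R))}\le\varepsilon_0$, then there is a $C\varepsilon$-chart of radius $cR$ at $x$.*

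### Comparison with [LM]

The statement in [LM] tacitly treats the puncture as a point. The flat shell $\{1<|x|<2\}$ satisfies its printed hypotheses but has no compactification. Zero capacity is exactly the missing condition, and it follows from the conclusion of [LM].

Near the puncture, Theorem A gives that conclusion at the endpoint $p=1$, together with continuity, and extends it to every dimension. It needs no hypothesis on the Bach tensor, no Laplacian inequality, no smallness and no volume bound. Conversely, every $C^0\cap W^{2,n/2}$ metric satisfies (S) and (R) near a point.

Theorem B(a) improves $W^{2,2p}$ to $W^{4,q}$ for all $q<p$. The exponent $q=p$ fails in general (§7). Theorem B(c) answers the question on the Cotton tensor.

We build coordinates from a Coulomb coframe, an idea of Hélein used in higher dimensions in [MR]. The new step is to correct the coframe by a *bounded* primitive, in the sense of Bourgain and Brezis [BB].

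## 2. Bounded primitives

The next lemma is a higher-order version of a theorem of [BB]. For this circle of problems see [BRWY] and the recent preprints [Ar, BR]. We claim no priority for the statement, and give a short direct proof.

**Lemma 1.** *For every one-form $\beta\in C_c^\infty(\mathbb R^n)$ there is $\xi\in C^\infty(\mathbb R^n)$ with $\|\beta-d\xi\|_X\le C\|\beta\|_{W^{2,n/2}}$.*

*Proof.* Put $s=n/2>1$ and assume $\beta\ne0$. Let $\beta=\sum_{j\ge0}\beta_j$, with $\beta_j=\Delta_j\beta$, be a Littlewood–Paley decomposition. Set
$$r_j=\sqrt n\,2^{-j},\qquad \beta_j^*(x)=\sup_{B(x,4r_j)}\big(|\beta_j|+r_j|\partial\beta_j|\big),\qquad G=\Big(\sum_j(4^j\beta_j^*)^2\Big)^{1/2}.$$
Peetre's inequality gives $\beta_j^*\le C\mathcal M\beta_j$, where $\mathcal M$ is the maximal operator. The Fefferman–Stein and Littlewood–Paley inequalities then give $\|G\|_s\le C\|\beta\|_{W^{2,s}}$; see [Tr]. Let $\nu=G^s\,dx$. This measure has full support, since the $\beta_j$ are analytic.

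For each $j$ take a smooth partition of unity $\chi_{jl}(x)=\chi(2^jx-l)$, $l\in\mathbb Z^n$, with supports in $B(2^{-j}l,r_j)$. Let $z_{jl}$ be the $\nu$-barycentre of $Q_{jl}=B(2^{-j}l,2r_j)$. Define
$$\xi_j(x)=\sum_l\chi_{jl}(x)\,\beta_j(z_{jl})\cdot(x-z_{jl}).$$

*The uniform bound.* For $Q=Q_{jl}$, the relation $n/s=2$ gives
$$\sup_Q\big(|\beta_j|+r_j|\partial\beta_j|\big)\le4^{-j}\inf_QG\le C\nu(Q)^{1/s}.$$
Consequently
$$|\beta_j-d\xi_j|(x)\le C\sum_{l:\ x\in\operatorname{supp}\chi_{jl}}\nu(Q_{jl})^{1/s}\,\frac{|x-z_{jl}|}{r_j}.\tag{1}$$

Fix $x$ and put $m(t)=\nu(B(x,t))^{1/s}$. This function is nondecreasing and at most $\|G\|_s$. Each of the boundedly many balls $Q$ in (1) satisfies $B(x,r_j)\subset Q\subset B(x,3r_j)$. Its barycentre $z$ therefore satisfies
$$\nu(Q)|x-z|\le\int_0^{3r_j}\nu\big(Q\setminus B(x,t)\big)\,dt\le3\int_0^{r_j}\big(\nu(Q)-\nu(B(x,t))\big)\,dt.$$
By concavity, $a^{1/s-1}(a-b)\le s(a^{1/s}-b^{1/s})$ for $0\le b\le a$. Hence
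$$|\beta_j-d\xi_j|(x)\le C\int_0^1\big(m(3r_j)-m(\theta r_j)\big)\,d\theta.$$
For fixed $\theta$, the intervals $[\theta r_j,3r_j]$ overlap at most $1+\log_2(3/\theta)$ times. This is integrable in $\theta$, so
$$\sum_j|\beta_j-d\xi_j|\le C\|G\|_s.$$

*The Sobolev bound.* We have $|\partial^k\xi_j|\le C_k2^{j(k-1)}\beta_j^*$. Use $k=0$ for $i\le j$ and $k=4$ for $i>j$. This gives
$$2^{3i}|\Delta_i\xi_j|\le C2^{-|i-j|}\mathcal M(4^j\beta_j^*).$$
The inequalities quoted above yield $\|\sum_{j\le J}\xi_j\|_{W^{3,s}}\le C\|G\|_s$, uniformly in $J$.

Take $\xi=\sum_{j\le J}\xi_j$, with $J$ so large that $\|\sum_{j>J}\beta_j\|_\infty\le\|G\|_s$. Since $W^{2,s}\subset W^{1,n}$, the lemma follows. ∎

## 3. Improving and gluing charts

A *shell* is a set $\{a<|x|<b\}$ with $0<a<b$. For a map $f$ between flat domains put
$$[f]=\sup\operatorname{dist}(\partial f,O(n))+\|\partial^2f\|_n+\|\partial^3f\|_{n/2}.$$
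The space $X$ is an algebra. The following facts hold for small $\sigma$.

**(F1)** If embeddings $\phi,\phi'$ satisfy $\|\phi^*g-\delta\|_X\le\sigma$ and $\|\phi'^*g-\delta\|_X\le\sigma$, then $[\phi'^{-1}\phi]\le C\sigma$. This follows from the transformation law of the Christoffel symbols and its derivative.

**(F2)** If $f$ is an embedding with $[f]\le\sigma$, then $\|f^*\delta-\delta\|_X\le C\sigma$, and $\|f^*k\|_X$ is comparable to $\|k\|_X$ on the image. This follows from the chain rule and Hölder's inequality.

**(F3)** If $[f]\le\sigma$ on a ball, or a shell of fixed shape, of diameter $r$, then $|f-I|\le C\sigma r$ for a Euclidean isometry $I$. Indeed, by the Poincaré inequality the mean of $\partial f$ is $C\sigma$-close to its orthogonal polar factor $O$. Take $I(x)=Ox+b$, with $b$ the mean of $f-Ox$, and apply the Sobolev–Poincaré and Morrey inequalities. If $f$ commutes with a group $\Gamma\subset O(n)$, so does $I$.

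**(F4)** Let $V'\Subset V\Subset U$. If $[f]$ and $\sup d(f,\mathrm{id})$ are small enough on $U$, then $f|_V$ is an embedding whose image contains $V'$. For injectivity, note that $f(x)=f(x')$ forces $x$ and $x'$ to be close. Then (F3), on the ball with diameter $[x,x']$, gives $|f(x)-f(x')|\ge(1-C\sigma)|x-x'|$. The statement on the image follows by degree theory.

Facts (F3) and (F4) use only the first two terms of $[f]$.

**Lemma 2 (improvement).** *Let $D'\Subset D$ be balls or shells centred at $0$, and let $\Gamma\subset O(n)$ be finite. There are $\eta_0,C>0$ with the following property. Let $g$ be a smooth $\Gamma$-invariant metric on $\overline D$ with $\eta=\|g-\delta\|_X\le\eta_0$, and put $\varepsilon=\|\mathrm{Rm}\|_{n/2}$. Then there is a smooth equivariant embedding $f:D'\to D$ with*
$$|f-\mathrm{id}|\le C\eta,\qquad\|f^*g-\delta\|_X\le C\varepsilon.$$
*For balls we may take $f(0)=0$.*

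*Proof.* Note that $\varepsilon\le C\eta$. The orthonormal coframe $e_0=g^{1/2}dx$ is equivariant. Its connection form $\omega_0$ satisfies $\|\omega_0\|_{W^{1,n/2}}\le C\eta$.

*Coulomb gauge.* We recall Uhlenbeck's argument [U], since we need it equivariantly and on shells. Fix $q\in(n/2,n)$. Call a form $a$ *Coulomb* if $d^*a=0$ in $D$ and its normal component vanishes on $\partial D$, both for the Euclidean metric.

As $H^1(D)=0$, Coulomb forms satisfy Gaffney's inequality $\|a\|_{W^{1,t}}\le C\|da\|_t$. If also $\|a\|_n\le\theta$, with $\theta$ small and fixed, we can absorb the quadratic term:
$$\|a\|_{W^{1,t}}\le C\|da+a\wedge a\|_t,\qquad t\in\{n/2,q\}.\tag{2}$$

Consider the set of $\tau\in[0,1]$ for which an equivariant $u\in W^{2,q}(D,SO(n))$ transforms $\tau\omega_0$ into a Coulomb form $a$ with $\|a\|_n\le\theta$. It contains $0$. It is closed by (2) with $t=q$ and weak compactness.

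It is also open. By (2) with $t=n/2$, we have $\|a\|_n\le C\eta<\theta/2$. The linearized gauge condition is the Neumann Laplacian on mean-zero $W^{2,q}$ functions, plus an operator of norm at most $C\|a\|_n$. It is therefore an isomorphism onto the compatible data, also on the equivariant subspaces. The implicit function theorem applies.

Taking $\tau=1$, we obtain an equivariant orthonormal coframe $e=ue_0$ whose connection form satisfies $\|\omega\|_{W^{1,n/2}}\le C\varepsilon$. It is smooth in $D$ by elliptic regularity. The equations $du=u\omega_0-\omega u$ and $de=-\omega\wedge e$ give
$$\|\partial e\|_n+\|\partial^2e\|_{n/2}\le C\eta,\qquad\|de\|_{W^{1,n/2}}\le C\varepsilon.$$

*Coordinates.* Solve a Neumann problem to write $e=dy_0+\beta$ with $\beta$ Coulomb. Gaffney's inequality and interior estimates bound $\beta$ by $C\varepsilon$ in $W^{2,n/2}_{\rm loc}$.

Choose $D'\Subset D''\Subset D$. Cut off $\beta$ outside $D''$ and apply Lemma 1 to each component. We obtain a smooth map $y:D''\to\mathbb R^n$ with
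$$\|e-dy\|_X\le C\varepsilon.$$
Averaging $\gamma^{-1}\circ y\circ\gamma$ over $\Gamma$ makes $y$ equivariant and preserves this bound. Therefore $\|g-y^*\delta\|_X\le C\varepsilon$ and $[y]\le C\eta$.

By (F3), after composing with an equivariant isometry, $|y-\mathrm{id}|\le C\eta$. For balls, subtract $y(0)$. By (F4) and (F2), the map $f=y^{-1}$ has the required properties. ∎

Two good charts need not be $C^1$-close, even up to an isometry. We therefore glue them by mollifying at a variable scale.

**Lemma 3 (gluing).** *Let $N$ be a flat manifold, $V\Subset U\Subset N$ open sets, and $K_0,K_1$ disjoint compact sets. Let $f:U\to N$ be smooth, with $\sigma=[f]+\sup d(f,\mathrm{id})$ small. Then there is an embedding $\tilde f:V\to N$ with $[\tilde f]+\sup d(\tilde f,\mathrm{id})\le C\sigma$. It equals $f$ on a fixed neighbourhood of $K_0$ and the identity on a fixed neighbourhood of $K_1$.*

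*Proof.* In Euclidean coordinates write $f(x)=x+v(x)$. The vector field $v$ is bounded by $C\sigma$ in $W^{3,n/2}_{\rm loc}(U)$.

Choose a cutoff $\chi$ equal to $1$ near $K_0$ and to $0$ near $K_1$. Choose a smooth $\ell\ge0$ with small $C^1$ norm, vanishing near $K_0$ and positive on $\overline V\cap\operatorname{supp}(1-\chi)$. For a radial mollifier $\vartheta$, set
$$\tilde f(x)=x+\chi(x)\int v(x+\ell(x)z)\,\vartheta(z)\,dz.$$
This does not depend on the Euclidean coordinates. The integral averages compositions of $v$ with uniformly controlled local diffeomorphisms, so it is bounded by $C\sigma$ in $L^\infty\cap W^{3,n/2}$.

It remains to estimate $\operatorname{dist}(\partial\tilde f,O(n))$. On $\operatorname{supp}(1-\chi)$ the scale $\ell$ is bounded below, so $\partial\tilde f=\mathrm{Id}+O(\sigma)$. Elsewhere
$$\partial\tilde f(x)=\int\partial f(x+\ell z)\,(\mathrm{Id}+z\otimes d\ell)\,\vartheta(z)\,dz.$$
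By the Poincaré inequality there is $O_x\in O(n)$ with $\int|\partial f(x+\ell z)-O_x|\,\vartheta\le C\sigma$. Since $\int z\,\vartheta=0$, we get $|\partial\tilde f(x)-O_x|\le C\sigma$. Performing the construction on a slightly larger set, we conclude by (F4). ∎

## 4. Flat limits and the proof of Theorem D

**Proposition 4.** *Let $(M_i,g_i,x_i)$ be pointed Riemannian manifolds, and let $\lambda_i>0$ be $1$-Lipschitz functions with $\lambda_i(x_i)=1$. Write $\hat B$ for balls of $\lambda_i^{-2}g_i$. Suppose there are $c>0$, $R_i\to\infty$ and $\sigma_i\to0$ such that every $x\in\hat B(x_i,R_i)$ has a $\sigma_i$-chart of radius $c\lambda_i(x)$.*

*Then, along a subsequence, there are a connected pointed flat manifold $(N,g_N,x_\infty)$, a $1$-Lipschitz function $\lambda>0$ with $\lambda^{-2}g_N$ complete, and smooth embeddings $\Phi_i$ of an exhaustion of $N$ into $M_i$, such that on compact sets*
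$$\|\Phi_i^*g_i-g_N\|_X\to0,\qquad\lambda_i\circ\Phi_i\to\lambda.$$
*Moreover $\Phi_i^{-1}(x_i)\to x_\infty$, and $\hat B(x_i,R)\subset\Phi_i(\hat B(x_\infty,R+1))$ for each $R$ and large $i$.*

*Proof.* This is the Cheeger–Gromov construction, with Lemma 3 as the gluing step.

The charts give uniform covering bounds for the balls $\hat B(x_i,R)$. So a subsequence of $(M_i,\lambda_i^{-2}g_i,x_i)$ has a pointed Gromov–Hausdorff limit $N$, which is a proper length space. By Arzelà–Ascoli, the functions $\lambda_i$ and a countable family of charts converge. The limit charts cover $N$, and their transition maps are local isometries by (F1) and (F3). Thus $N$ is flat, and its distance is that of $\lambda^{-2}g_N$.

On each limit chart we now have embeddings into $M_i$ that converge to the identity in the Gromov–Hausdorff sense, with metric error tending to zero in $X$. Suppose that $\Phi_i$ and $\Psi_i$ are such embeddings, on neighbourhoods $U,U'$ of compact sets $K,K'$. On compact subsets of $U\cap U'$, the maps $f_i=\Psi_i^{-1}\Phi_i$ tend to the identity, and $[f_i]\to0$.

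Choose open sets $K\subset V\Subset U$ and $K'\subset V'\Subset U'$, and a compact neighbourhood $L\subset V\cup V'$ of $K\cup K'$. Apply Lemma 3 on $V\cap V'$, with $K_0=L\setminus V'$ and $K_1=L\setminus V$. The map $\Psi_i\tilde f_i$ extends by $\Phi_i$ near $K_0$ and by $\Psi_i$ near $K_1$.

The resulting maps on $L$ converge to the identity, and their metric error tends to zero by (F2). They are injective on balls of a fixed size, hence injective for large $i$. Induction and a diagonal argument give the embeddings. The final inclusion follows from the completeness of $\lambda^{-2}g_N$ and the uniform convergence of the metrics. ∎

**Proof of Theorem D.** We use Anderson's blow-up scheme [An]. Scale so that $R=1$. Let $\eta_0$ be the constant of Lemma 2 for $B_{1/2}\subset B_1$. Let $r(y)$ be the supremum of the radii, at most $1$, of $\eta_0$-charts at $y$. It is bounded below on compact sets, because $g$ is smooth. By Lemma 2 it suffices to prove $r(x)\ge c$.

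Suppose instead that there are examples with $\varepsilon_i\to0$ and $r(x_i)\to0$. Put $\ell=1-d(x_i,\cdot)$, and choose $y_i\in B(x_i,1)$ at which $r/\ell$ is at most twice its infimum. Then $r(y_i)/\ell(y_i)\to0$, and $r\ge r(y_i)/4$ on $B(y_i,\ell(y_i)/2)$.

Rescale so that $r(y_i)=1$. By Lemma 2, all points within a distance $R_i\to\infty$ of $y_i$ have $o(1)$-charts of radius $1/20$. Proposition 4, with $\lambda_i=1$, gives a complete flat limit with $\operatorname{vol}B(y_\infty,s+1)\ge\kappa s^n$ for all $s$. By Bieberbach's theorem this limit is $\mathbb R^n$.

The maps $\Phi_i$ now give $o(1)$-charts of radius $2$ at $y_i$. This contradicts $r(y_i)=1$. ∎

## 5. Proofs of Theorems A and C

In Theorem A, (3)⇒(2) is trivial, and (2)⇒(1) follows by using logarithmic cutoffs. We assume that the end has zero capacity or that $E$ is complete, and we prove (3).

### 5.1. Tangent limits

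Put $M=E\setminus\partial E$. Let $\rho(x)$ be the distance from $x$ to $\overline M\setminus M$, where $\overline M$ is the metric completion. By the Hopf–Rinow argument, $B(x,s)\Subset M$ for $s<\rho(x)$, and the minimum of $\rho$ on $\partial B(x,s)$ is $\rho(x)-s$. So from each $x$ there is a *descending path*, of length $\rho(x)$, along which $\rho$ decreases to $0$ at unit speed.

Put $w=\log\rho$ and $\hat g=\rho^{-2}g$. Hats refer to $\hat g$. This metric is complete on $M$, and $|dw|_{\hat g}=1$ almost everywhere.

"Far" means outside a large compact subset of $E$, and $x\to\infty$ means that $x$ tends to the end. If $x\to\infty$, then $\hat B(x,R)$ leaves every compact subset of $E$. This is because the frontier of a compact neighbourhood of $\partial E$ is compact in $M$.

It is standard [Heb, Lemma 2.2] that (S) implies
$$\operatorname{vol}B(x,s)\ge\kappa s^n\qquad\text{for }s<\rho(x).\tag{3}$$
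By (R) and Theorem D, there are $o(1)$-charts of radius $c\rho(x)$ at $x$, as $x\to\infty$.

For any $x_i\to\infty$, Proposition 4 therefore applies to $\rho(x_i)^{-2}g$ and $\lambda_i=\rho/\rho(x_i)$. We call the limits *tangent limits*, and keep the notation $\rho,w,\hat g$ on them. Descending paths pass to the limit. A tangent limit is a *cone* if it is $(\mathbb R^n\setminus\{0\})/\Gamma$ with $\rho=|z|$.

On $M$ or on a tangent limit, define for compactly supported Lipschitz $F$
$$\mu(F)=\int\langle dw,dF\rangle_{\hat g}\,d\hat V=\int\rho^{1-n}\langle d\rho,dF\rangle\,dV.$$
This is scale invariant. It passes to tangent limits along uniformly Lipschitz, uniformly convergent functions supported in a fixed compact set. Indeed, the forms $dw$ converge weakly and have unit length both before and after the limit, so they converge strongly in $L^2_{\rm loc}$.

**Lemma 5.** *On a tangent limit, $\mu$ is a nonnegative measure. If it vanishes on $\{a<\rho<b\}$, where $0\le a<b\le\infty$, then each component of this set is isometric to some $\{a<|z|<b\}/\Gamma$, with $\rho=|z|$.*

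*Proof.* The map $\exp_x$ is a local isometry on the ball of radius $\rho(x)$. A descending path is a geodesic. It gives a vector $p$ with $|p|=\rho(x)$ such that $\rho(\exp_xz)\le|z-p|$, with equality at $z=0$.

So, in Euclidean coordinates, $\rho^2-|z|^2$ has a local affine upper support at every point, and is locally concave. Thus $\nabla^2\rho^2\le2g$ as measures, and
$$\mu=\rho^{-n}\big(n-\tfrac12\Delta\rho^2\big)\ge0.$$

Where $\mu=0$ we have $\nabla^2\rho^2=2g$. Since $\hat g$ is complete, the flow of $\nabla\rho$ identifies the set with $(a,b)\times Y$, with metric $d\rho^2+\rho^2g_Y$. Here $Y$ is complete, has curvature $1$ and has dimension at least $2$. Its components are spherical space forms. ∎

### 5.2. Existence of a conical limit

**Lemma 6.** *Some tangent limit is a cone.*

*Proof.* Suppose not. Take a maximal $c$-separated set $\{x_a\}$ for $\hat g$, with $c$ small. Take a Lipschitz partition of unity $\chi_a$ with supports in $\hat B(x_a,2c)$. Write $a\sim b$ if $\hat d(x_a,x_b)\le4c$. In the far region this graph has bounded degree, and the $\chi_a$ can be chosen uniformly Lipschitz.

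Passing to tangent limits and using Lemma 5, we obtain two facts.

1. As $x\to\infty$, we have $\mu(\chi)\ge-o(1)$, uniformly over nonnegative $\chi$ supported in $\hat B(x,1)$ with a fixed Lipschitz bound.
2. There are $R,\theta>0$ such that every far $a$ lies within graph distance $R$ of some $b$ with $\mu(\chi_b)\ge\theta$. Otherwise some tangent limit would have $\mu=0$.

Let $F\ge0$ be Lipschitz with far compact support, and let $F_a$ be its mean on $\hat B(x_a,c)$. Put
$$S=\sum_aF_a,\qquad T=\sum_{a\sim b}|F_a-F_b|,\qquad S'=\sum_{\mu(\chi_b)\ge\theta}F_b.$$
Fact 2 gives $S\le C(S'+T)$. Fact 1 gives
$$\theta S'-o(1)S\le\mu\Big(\sum_aF_a\chi_a\Big)\le CT.$$
Hence $S\le CT$ if the support is far enough. The Poincaré inequality in the charts now gives
$$\int F\,d\hat V\le C\int|dF|_{\hat g}\,d\hat V.\tag{4}$$

Fix a cutoff $\zeta$ with far support, equal to $1$ outside a compact set. Every neighbourhood of the end has infinite $\hat g$-volume.

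*Zero capacity.* Apply (4) to $F=(\zeta f_j)^n$. Hölder's inequality and conformal invariance give
$$\int(\zeta f_j)^n\,d\hat V\le C\int|d(\zeta f_j)|_g^n\,dV\le C.$$
Letting $j\to\infty$ contradicts the infinite volume.

*Complete $E$.* Here $\rho=d(\cdot,\partial E)$ is proper. Let
$$F=\zeta\min\{1,(\tau+1-w)_+\},\qquad v(\tau)=\int_{\{w<\tau\}}\zeta\,d\hat V,$$
so that $v(\tau)\to\infty$. By descending paths, at most $Cv(\tau)$ of the supports of the $\chi_a$ meet $\operatorname{supp}F$. Fact 1 gives $\mu(F)=\sum_a\mu(F\chi_a)\ge-o(v(\tau))$. On the other hand,
$$\mu(F)=O(1)-\hat V\{\tau<w<\tau+1\}.$$
Thus $\int|dF|_{\hat g}\,d\hat V=o(v(\tau))$, which contradicts (4). ∎

### 5.3. All limits are cones

**Lemma 7.** *Either $E$ is complete and $\rho\to\infty$ at the end, or $E$ is incomplete and $\rho\to0$ there. Every tangent limit is a cone.*

*Proof.* Fix a compact connected neighbourhood $K$ of $\partial E$, and put $U=E\setminus K$.

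**Step 1: the two alternatives.** Let $x_k\to\infty$ have a conical limit, with embeddings $\Phi_k$. Put $t_k=\rho(x_k)$ and $S_k=\Phi_k(\{|z|=1\})$. By (T), $S_k$ separates $E$ into a side $I_k$, adjacent to $\{|z|<1\}$, and a side $O_k$.

Neither side is relatively compact in $M$. For $I_k$, this is because $\rho$ has no local minimum. If $O_k$ were relatively compact, we could apply (S) to a function equal to $1$ on $O_k$ and cut off in $\Phi_k(\{\frac12<|z|<1\})$. This would give $\operatorname{vol}O_k\le Ct_k^n$, whereas $t_k^{-n}\operatorname{vol}O_k\to\infty$.

Since $E$ has one end, one side contains $K$ and has compact closure in $E$, and the other contains the end. Every compact set lies in the first side for large $k$. After passing to a subsequence, there are two cases.

*(α) $K\subset I_k$.* A descending path from $\Phi_k(\{|z|=\frac12\})$ stays in $I_k$, so it ends on $\partial E$. Hence $t_k\ge c>0$. Every path tending to the end crosses $\Phi_k(\{1\le|z|\le2\})$ for all large $k$, so it has infinite length. Thus $E$ is complete and $\rho\to\infty$. Applying (S) with cutoffs near $S_k$ and near $\partial E$ gives $\operatorname{vol}I_k\le Ct_k^n$.

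*(β) $K\subset O_k$.* The same descending path now tends to the end and has finite length. Its tail crosses all later shells, so $t_l\to0$. Apply (S) to a function equal to $1$ on $I_k\setminus I_l$ and cut off near $S_k$ and $S_l$. Letting $l\to\infty$ again gives $\operatorname{vol}I_k\le Ct_k^n$.

If $y\in I_k$ and $\rho(y)>4t_k$, then $B(y,\rho(y)/2)\subset I_k$. So in both cases (3) gives $\rho\le C_1t_k$ on $\overline{I_k}$. In case (β) this shows that $\rho\to0$ at the end.

Put $\tau_\infty=+\infty$ in case (α), and $\tau_\infty=-\infty$ in case (β). Fix a smooth $\varphi\ge0$ of integral $1$, positive exactly on $(-1,1)$. For $\tau$ near $\tau_\infty$ define
$$a(\tau)=\int_U\varphi(w-\tau)\,d\hat V.$$

Fix $\Lambda$ and let $k$ be large. A point $y\in U$ with $C_1t_k<\rho(y)<\Lambda t_k$ lies in $O_k$, and its descending path meets $S_k$. In case (α) this is because the path ends on $\partial E$. In case (β) it is because the path is too short to reach $\partial E$. Hence $y\in\Phi_k(\{1\le|z|\le\Lambda+2\})$. It follows that there are $\tau_k\to\tau_\infty$ with
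$$a\le2|S^{n-1}|\quad\text{on }[\tau_k-2,\tau_k].\tag{5}$$

**Step 2: limits of $a$.** Suppose that $\sigma_i\to\tau_\infty$ and $a(\sigma_i-2)\le C$. A small $\hat g$-ball centred on $U\cap\{w=\sigma_i-2\}$ contributes a definite amount to $a(\sigma_i-2)$. So this level set is covered by boundedly many unit balls. By descending paths, every point of $U\cap\{-2\le w-\sigma_i\le R\}$ lies within $\hat g$-distance $R+2$ of it.

Group the centres according to whether their mutual distances stay bounded. For each group take a tangent limit, normalized by the scale $e^{\sigma_i}$. Let $N$ be the disjoint union of these limits. Along a subsequence, $a(\sigma_i+s)$ converges in $C^1_{\rm loc}([0,\infty))$ to
$$a_\infty(s)=\int_N\varphi(w-s)\,d\hat V,\qquad a_\infty'(s)=-\mu(\varphi(w-s))\le0.\tag{6}$$
If $a_\infty'(0)=0$, Lemma 5 shows that $a_\infty(0)$ is a finite sum of numbers $|S^{n-1}|/|\Gamma|$.

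Consequently, for each $v\notin|S^{n-1}|\mathbb Q$ and each $C$, the following holds for all $\tau$ close enough to $\tau_\infty$:
$$a(\tau)=v\ \text{ and }\ a(\tau-2)\le C\quad\Longrightarrow\quad a'(\tau)<0.\tag{7}$$

**Step 3: conclusion.** Choose such a $v>2|S^{n-1}|$. Apply (7) at the first time after $\tau_k$ at which $a=v$. Together with (5), this shows that $a<v$ near $\tau_\infty$.

Now (7) forbids upward crossings of any fixed level outside $|S^{n-1}|\mathbb Q$, close enough to $\tau_\infty$. Hence $a(\tau)$ converges as $\tau\to\tau_\infty$.

Finally, consider any tangent limit, at points $x_i$, and any $R>0$. In Step 2 take $\sigma_i=w(x_i)-R$, and use the given limit, rescaled, as one component of $N$. Since $a_\infty$ is constant, (6) gives $\mu=0$ on $\{w>-R\}$ in the given limit. As $R$ is arbitrary, it is a cone by Lemma 5. ∎

### 5.4. The chart at the end

Write $A_t^m=\{e^{-m}t<|z|<e^mt\}$. By (3), the groups of the tangent cones have bounded order. They thus lie in finitely many conjugacy classes, and we fix representatives.

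By Lemma 7, every far point $x$, with $t=\rho(x)$, lies in the middle of an embedded copy of some $A_t^9/\Gamma$ with metric error $o(1)$ in $X$. Apply Lemma 2 on the covering shell. We obtain an embedding $\phi:A_t^8/\Gamma\to M$, with $x\in\phi(A_t^1/\Gamma)$, such that
$$\|\phi^*g-\delta\|_X\le C\|\mathrm{Rm}\|_{L^{n/2}(U\cap\{|w-\log t|<10\})},\qquad\rho\circ\phi=(1+o(1))|z|.\tag{8}$$

Start at a far point $x_0$. Put $t_j=e^{j}\rho(x_0)$ in case (α), and $t_j=e^{-j}\rho(x_0)$ in case (β). Given the embedding $\phi_j$ at $x_j$, choose $x_{j+1}$ in its image with $\rho(x_{j+1})=t_{j+1}$. Let $\varepsilon_j$ be the $L^{n/2}$ norm of the curvature on $U\cap\{|w-\log t_j|<12\}$. By (R),
$$\sum_j\varepsilon_j^{n/2}<\infty.\tag{9}$$

By connectedness and the second part of (8), the map $f_j=\phi_{j+1}^{-1}\phi_j$ is defined on $A^6_{t_j}/\Gamma_j$. By (F1), $[f_j]\le C\varepsilon_j$.

After rescaling, any limit of these maps, or of their inverses, is a local isometry preserving $|z|$. It is therefore induced by an orthogonal map conjugating the two groups. So if $x_0$ is far enough, all $\Gamma_j$ equal one group $\Gamma$. After composing the $\phi_j$ successively with isometries of the cone, we may assume that $f_j$ is $o(t_j)$-close to the identity.

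Lift $f_j$ equivariantly. By (F3) there are Euclidean isometries $T_j$ commuting with $\Gamma$ such that
$$|f_j-T_j|\le C\varepsilon_jt_j,\qquad T_j(0)=o(t_j).$$
Define $J_{j+1}=T_jJ_j$. In case (α) take $J_0=\mathrm{id}$. In case (β) let $J_0$ be the translation by $\lim_mT_0^{-1}\cdots T_m^{-1}(0)$. Summing a geometric series gives $J_j(0)=o(t_j)$ in both cases.

Replace $\phi_j$ by $\phi_jJ_j$, on slightly smaller shells. Then (8) persists, and the new transition maps are $C\varepsilon_jt_j$-close to the identity.

Apply Lemma 3, at scale $t_j$, on the shell between the radii $t_j$ and $t_{j+1}$. We obtain a map $\phi_{j+1}\tilde f_j$ equal to $\phi_j$ near $|z|=t_j$ and to $\phi_{j+1}$ near $|z|=t_{j+1}$. These maps fit together to form a smooth map $\psi$ with
$$\|\psi^*g-\delta\|_X\le C\varepsilon_j\quad\text{on the }j\text{-th shell}.\tag{10}$$

Since $\rho\circ\psi=(1+o(1))|z|$, two points with the same image have nearly the same modulus. Fact (F4), applied to $\phi_j^{-1}\psi$, then shows that $\psi$ is injective. The image meets $U\cap\{\rho>t_1\}$ in case (α), or $U\cap\{\rho<t_1\}$ in case (β), in a relatively open and closed set. As $E$ has one end, the image contains a neighbourhood of that end.

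In case (β), (9) and (10) show that $h=\psi^*g$ extends by $h(0)=\delta$ to a metric in $C^0\cap W^{2,n/2}$.

In case (α), compose $\psi$ with the inversion $\iota(x)=x/|x|^2$, and put $h=|x|^4\iota^*\psi^*g$. The map $k\mapsto|x|^4\iota^*k$ is uniformly bounded on $X$ between corresponding shells. So the same conclusion holds. This proves Theorem A. ∎

### 5.5. Proof of Theorem C

We first show that $\dim H^1_c(M;\mathbb R)<\infty$, by an argument of Carron [Ca].

Choose a compact domain $K$ outside which $\|\mathrm{Ric}\|_{n/2}$ is small. For an $L^2$ harmonic one-form $\alpha$, Bochner's formula with cutoffs, Kato's inequality and (S) give
$$\|\alpha\|_{2n/(n-2)}+\|\nabla\alpha\|_2\le C\|\alpha\|_{L^2(K)}.$$
By Rellich's theorem, these forms make up a finite-dimensional space.

Suppose a closed compactly supported one-form has zero harmonic projection. Then it lies in the $L^2$ closure of $dC_c^\infty$. By (S) it equals $df$ with $f\in L^{2n/(n-2)}$. Ends have infinite volume by (3), so $f$ has compact support. Thus $H^1_c$ injects into the space of $L^2$ harmonic forms.

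It follows that $M$ has finitely many ends. Each has a complete one-ended neighbourhood $E$ with smooth compact boundary.

Each such $E$ satisfies (T). Otherwise we could choose nonseparating hypersurfaces $S_k$ and loops $\gamma_k$ crossing $S_k$ once, with $S_k$ disjoint from $\gamma_1,\dots,\gamma_{k-1}$. The dual classes of the $S_k$ would be linearly independent in $H^1_c$. Now apply Theorem A to each end. ∎

## 6. Proof of Theorem B

We work equivariantly on the ball. After rescaling, $\|h-\delta\|_{X(B_1)}$ is as small as we wish. We write $P$ for the Schouten tensor and $*$ for contractions.

**Lemma 8.** *Let $n/(n-1)<t\le s<\infty$. Let $T\in L^t(B_1)$ be a tensor-valued differential form. Suppose that, away from $0$, the forms $d^\nabla T$ and $\operatorname{div}T$ are sums of contractions of $F_0\in L^{ns/(n+s)}$ and of $\nabla F_1$, where $F_1\in L^s$. If $\|h-\delta\|_X$ is small enough, then*
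$$\|T\|_{L^s(B_{1/2})}\le C\big(\|T\|_t+\|F_0\|_{ns/(n+s)}+\|F_1\|_s\big).$$

*Proof.* Let $\mathcal D=d+d^*$ be the Euclidean operator. The system reads
$$\mathcal DT=\partial(aT)+bT+F,$$
where $\|a\|_\infty+\|b\|_n$ is small and $F\in W^{-1,s}$. It holds across $0$, because $t>n/(n-1)$.

By the Calderón–Zygmund and Hardy–Littlewood–Sobolev inequalities, the operator $T\mapsto\mathcal D^{-1}(\partial(aT)+bT)$ has norm at most $1/2$ on $L^m(\mathbb R^n)$ for $t\le m\le s$. For a cutoff $\zeta$, the Neumann series gives $\zeta T\in L^{t'}$, with the corresponding estimate, where $1/t'=\max(1/s,\,1/t-1/n)$. Iterate finitely many times. ∎

By the Bianchi identity, $d^\nabla\mathrm{Weyl}$ and $\operatorname{div}\mathrm{Weyl}$ are linear in the Cotton tensor. Since $n/2>n/(n-1)$ for $n\ge4$, Lemma 8 reduces (c) to (b).

**Step 1: a scalar-flat gauge.** The operator $\Delta_h:W^{2,n/2}\cap W_0^{1,n/2}(B_1)\to L^{n/2}$ is a small perturbation of the Euclidean Laplacian. The contraction principle gives a $\Gamma$-invariant solution $u\in W^{2,n/2}$ of
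$$\Delta_hu+\tfrac{n-2}2|du|^2=\operatorname{tr}P.$$
Then $\tilde h=e^{2u}h$ is scalar-flat. By Trudinger's inequality, $e^{|u|}\in L^m$ for all finite $m$. The function $e^{(n-2)u/2}$ solves a linear elliptic equation, so it is smooth away from $0$.

The metric $\tilde h$ has finite volume and zero capacity. It satisfies (R) because $u\in W^{2,n/2}$. It satisfies (S) by the conformal covariance of the conformal Laplacian, which is coercive for $h$. Moreover
$$\int|\mathrm{Weyl}_{\tilde h}|^q\,dV_{\tilde h}=\int e^{(n-2q)u}|\mathrm{Weyl}_h|^q\,dV_h,$$
and, for $n=4$,
$$\int|\mathrm{Bach}_{\tilde h}|^q\,dV_{\tilde h}=\int e^{(4-4q)u}|\mathrm{Bach}_h|^q\,dV_h.$$

Apply Theorem A to $\tilde h$. We may thus assume that $h\in C^0\cap W^{2,n/2}$ is scalar-flat, and that its Weyl or Bach tensor lies in $L^q$ for every $q<p$. In particular $\operatorname{div}P=0$.

**Step 2: $\mathrm{Rm}\in L^s$ for some $s>n/2$.** In case (b), $d^\nabla P$ is a multiple of $\operatorname{div}\mathrm{Weyl}$. Lemma 8 gives $P\in L^q$ for all $q<p$.

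In case (a), away from $0$,
$$\Delta_hP=\mathrm{Bach}+\mathrm{Rm}*P.\tag{11}$$
Fix $1<q<\min(p,2)$. Let $A_j=\{2^{-j-1}<|x|<2^{-j}\}$, and let $A_j^+$ be the shell formed by $A_j$ and its two neighbours. In coordinates, the first-order coefficients of (11) are small in $L^4$, and the zeroth-order coefficients are small in $L^2$. They can be absorbed in the interior Calderón–Zygmund estimate. For large $j$ this gives
$$\sum_{m\le2}2^{j(2-m)}\|\partial^mP\|_{L^q(A_j)}\le C\big(4^j\|P\|_{L^q(A_j^+)}+\|\mathrm{Bach}\|_{L^q(A_j^+)}\big).\tag{12}$$

Put $p_j=\|P\|_{L^2(A_j)}$ and fix $0<\alpha<\min(1,4-4/q)$. We claim that $p_j\le C2^{-\alpha j}$.

Suppose that $2^{\alpha J}p_J\to\infty$ along a subsequence. Let $j=j(J)$ maximize $i\mapsto2^{-\alpha|i-J|}p_i$. Then
$$p_i\le2^{\alpha|i-j|}p_j\ \text{ for all }i,\qquad2^{\alpha j}p_j\to\infty,\qquad j\to\infty.$$
Consider the tensors $4^{-j}P(2^{-j}x)/p_j$. Their Bach terms have $L^q$ norm at most $C2^{-j(4-4/q)}/p_j$, which tends to $0$. By (12) and the compact embedding $W^{2,q}\subset L^2$, a subsequence converges in $L^2_{\rm loc}(\mathbb R^4\setminus\{0\})$ to a nonzero tensor $P_\infty$.

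The limit is divergence-free, has harmonic components, and satisfies
$$|P_\infty|\le C|x|^{-2}\max(|x|^\alpha,|x|^{-\alpha}).$$
Since $\alpha<1$, expansion in spherical harmonics gives $P_\infty=P_0|x|^{-2}$ with $P_0$ constant. The divergence condition gives $P_0x=0$ for all $x$. So $P_\infty=0$, a contradiction.

The claim, (12) and the Sobolev embedding give $\|P\|_{L^s(A_j)}\le C2^{j(2-4/s-\alpha)}$ for $s>2$ close to $2$. Summing over $j$, we get $P\in L^s$ for some $s>2$.

In both cases, $d^\nabla\mathrm{Rm}=0$ and $\operatorname{div}\mathrm{Rm}$ is linear in $\nabla P$. Lemma 8 gives $\mathrm{Rm}\in L^s$ for some $s\in(n/2,n)$.

**Step 3: harmonic coordinates.** Rescale so that $\|h-\delta\|_X+\|\mathrm{Rm}\|_s$ is small on $B_1$. Fix $s'\in(n/2,s)$, and then fix $t<n$ close to $n$. Solve $\Delta_hy=0$ with $y=x$ on $\partial B_1$. The solution is equivariant, and $y-x$ is small in $W^{2,t}$. In particular $dy$ is bounded in $L^{nt/(n-t)}$.

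The Hessian $H=\nabla dy$ is small in $L^t$. Both $d^\nabla H$ and $\operatorname{div}H$ have the form $\mathrm{Rm}*dy$, which is small in $L^{s'}$. By Lemma 8, $H$ is small in $L^{ns'/(n-s')}(B_{1/2})$, and this exponent exceeds $n$.

Hence the functions $\langle dy^a,dy^b\rangle_h-\delta^{ab}$ are small in $W^{1,m}$ for some $m>n$, and so are uniformly small. It follows that $\partial y$ is uniformly close to $O(n)$, and that $\partial^2y=H+\partial h*\partial y$ is small in $L^n$. By (F3) and (F4), $y-y(0)$ is a bi-Lipschitz chart near $0$. It is a smooth diffeomorphism away from $0$.

In this chart $h\in W^{1,m}$, and
$$h^{ab}\partial_a\partial_bh_{ij}=-2\,\mathrm{Ric}_{ij}+Q_{ij}(h,\partial h),\tag{13}$$
with $Q$ quadratic in $\partial h$ [DK]. In divergence form this equation holds across $0$. Since $m>n$, standard elliptic regularity gives $h\in W^{2,q}$ whenever $\mathrm{Ric}\in L^q$ with $n/2<q<\infty$. This proves (b), and hence (c).

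**Step 4: the Bach case.** We now have $h\in W^{2,s}$ with $2<s<4$, and we bootstrap (11) and (13) in the usual way (compare [ACR]).

By Hölder's inequality, $|x|^{-2}P\in L^t$ for $t>1$ close to $1$. Summing (12) in the harmonic chart gives $P\in W^{2,t}$ across the origin.

If $P\in W^{2,t}$ with $t<2$, the lower-order terms of (11) lie in $L^{t'}$, where $1/t'=1/t-(1/2-1/s)$. Once $t\ge2$, the tensor $P$, and hence $\partial^2h$, lies in $L^m$ for every finite $m$. Iterating the $L^q$ theory therefore gives $P\in W^{2,q}$ for all $q<p$.

Differentiating (13) twice gives $h\in W^{4,q}$ for all $q<p$. If $\mathrm{Bach}=0$, Schauder estimates for (11) and (13) give $h\in C^\infty$. ∎

## 7. Sharpness of Theorem B(a)

Let $1<p<2$. On a small punctured ball in $\mathbb R^4$, put
$$h_0=\delta+|x|^{4-4/p}(dx_1^2-dx_2^2),\qquad g=\Big(\log\frac1{|x|}\Big)^{2L}h_0,\qquad4L(p-1)>1.$$

The linearized Bach operator is a nonzero multiple of $\Delta^2$ composed with the transverse-traceless projection. Taking Fourier transforms shows that the leading term of $\mathrm{Bach}_{h_0}$ is nonzero. It is homogeneous of degree $-4/p$. Therefore $\mathrm{Bach}_{h_0}\notin L^p(h_0)$, while $\mathrm{Bach}_g\in L^p(g)$. Since $\log\log(1/|x|)\in W^{2,2}$, the metric $g$ satisfies (S) and (R). It has finite volume and zero capacity.

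Suppose that $g$ had a compactification $h_1\in W^{4,p}$. Both $h_0$ and $h_1$ are $W^{2,s}$ in their own charts for some $s>2$. Solving the equation of Step 1 in $W^{2,s}$ makes each of them scalar-flat by a continuous positive conformal factor.

The two scalar-flat metrics differ by a factor $v^2$, where $v>0$ is harmonic for the first metric away from $0$ and lies in $L^4$. Caccioppoli's inequality gives $v\in W^{1,2}$, so $v$ is a weak solution across $0$. By De Giorgi–Moser theory, $v$ is continuous and positive.

Thus $h_1$ and $h_0$ differ by a conformal factor bounded above and below. This would give $\mathrm{Bach}_{h_0}\in L^p$, a contradiction. So $q=p$ cannot be reached in Theorem B(a).

## References

[ACR] R. Avalos, A. Cogo, A. Royo Abrego, *Bach-flat metrics and global regularity of conformal structures*, arXiv:2610.35257.

[An] M. Anderson, *Convergence and rigidity of manifolds under Ricci curvature bounds*, Invent. Math. 102 (1990).

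[Ar] D. Arsénio, *The trace-free Beurling–Ahlfors transform and the Bourgain–Brezis problem for Hodge systems*, arXiv:2608.04237.

[BB] J. Bourgain, H. Brezis, *New estimates for elliptic equations and Hodge type systems*, J. Eur. Math. Soc. 9 (2007).

[BKN] S. Bando, A. Kasue, H. Nakajima, *On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth*, Invent. Math. 97 (1989).

[BR] *Bounded representatives in critical Sobolev–Hodge spaces*, arXiv:2608.07845.

[BRWY] P. Bousquet, E. Russ, Y. Wang, P.-L. Yung, *Approximation in higher-order Sobolev spaces and Hodge systems*, J. Funct. Anal. 276 (2019).

[Ca] G. Carron, *$L^2$-cohomologie et inégalités de Sobolev*, Math. Ann. 314 (1999).

[CL] B. Chen, Y. Li, *Huber's theorem for manifolds with $L^{n/2}$ integrable Ricci curvatures*, Trans. Amer. Math. Soc. 375 (2022).

[CQY] S.-Y. A. Chang, J. Qing, P. Yang, *Compactification of a class of conformally flat 4-manifold*, Invent. Math. 142 (2000).

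[DK] D. DeTurck, J. Kazdan, *Some regularity theorems in Riemannian geometry*, Ann. Sci. École Norm. Sup. 14 (1981).

[He] M. Herzlich, *Compactification conforme des variétés asymptotiquement plates*, Bull. Soc. Math. France 125 (1997).

[Heb] E. Hebey, *Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities*, Courant Lecture Notes 5, 1999.

[Hu] A. Huber, *On subharmonic functions and differential geometry in the large*, Comment. Math. Helv. 32 (1957).

[LM] P. Laurain, D. Martino, *Huber Theorem revisited in dimensions 2 and 4*, arXiv:2502.05541.

[LoM] *Local mollification of metrics with small curvature concentration*, arXiv:2510.12673.

[MR] D. Martino, T. Rivière, *Construction of harmonic coordinates for weak immersions*, arXiv:2510.10601.

[St] J. Streets, *Asymptotic curvature decay and removal of singularities of Bach-flat metrics*, Trans. Amer. Math. Soc. 362 (2010).

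[SY] P. Smith, D. Yang, *Removing point singularities of Riemannian manifolds*, Trans. Amer. Math. Soc. 333 (1992).

[Tr] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.

[TV] G. Tian, J. Viaclovsky, *Bach-flat asymptotically locally Euclidean metrics*, Invent. Math. 160 (2005).

[U] K. Uhlenbeck, *Connections with $L^p$ bounds on curvature*, Comm. Math. Phys. 83 (1982).
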